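\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\grh}{\mathfrak{h}}
\newcommand{\grq}{\mathfrak{q}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{Supersingular superelliptic curves in large characteristic}
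\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oort asked whether supersingular curves of a large genus $g$ can vary in a family in infinitely many characteristics. We show that this does not happen for superelliptic curves $y^n=f(x)$: if $g\ge 1000$ and $p$ is large in terms of $g$, then only finitely many of them are supersingular, whatever the value of $n$. More generally, such a curve is constant as soon as its Jacobian is isogenous to a constant abelian variety. The same holds for cyclic covers of $\bbP^1$ of prime degree with at least $40$ branch points.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $g\ge 2$. We write $\calA_g$ and $\calM_g$ for the moduli spaces of principally polarised abelian varieties of dimension $g$ and of smooth curves of genus $g$, and $\calS_g\subseteq \calA_g\otimes\overline{\F}_p$ for the supersingular locus. It has dimension $\lfloor g^2/4\rfloor$ by Li and Oort~\cite{LO}. Oort's conjecture says that its generic members have automorphism group $\{\pm1\}$. This was proved by Viehmann~\cite{Vie}, with three exceptions in characteristic $2$. Karemaker and Yu~\cite{KY} gave a second proof for $p>2$.

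The corresponding problem for curves was studied in genus $4$ by Dragutinovi\'c~\cite{Dra}. In high genus it takes a different form. For $g\ge 9$ the codimension of $\calS_g$ exceeds $\dim\calM_g$, so supersingular curves are not expected to move at all. Oort asked whether, for large $g$, they can nevertheless do so in infinitely many characteristics. Urbanik and Yang~\cite{UY} proved that for large $g$ the supersingular locus is at most zero-dimensional away from a Zariski closed locus independent of $p$. Their result leaves open what happens inside that locus. Curves with automorphisms are the natural place to look for exceptions, since they are the main source of supersingular families; see for instance \cite{Oort,GV}.

In this paper we settle the question for the most familiar class of such curves. A curve is called \emph{superelliptic} if it is the smooth projective model of $y^n=f(x)$, where $f$ is squarefree and $n\ge2$ is prime to the characteristic.

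\begin{introtheorem}\label{thm:A}
Let $g\ge 1000$. There is a number $p_0(g)$ such that over an algebraically closed field of characteristic $p\ge p_0(g)$ there are only finitely many isomorphism classes of supersingular superelliptic curves of genus $g$.
\end{introtheorem}

In characteristic $p$ an isogeny class of abelian varieties can contain continuous families, and $\calS_g$ is the best known example. Theorem~\ref{thm:A} is a special case of the following statement about all isogeny classes.

\begin{introtheorem}\label{thm:B}
Let $g\ge 1000$. There is a number $p_0(g)$ with the following property. Let $k\subseteq K$ be algebraically closed fields of characteristic $p\ge p_0(g)$. Let $C$ be a curve of genus $g$ over $K$ which is either
\begin{itemize}
\item[(i)] superelliptic, or
\item[(ii)] a cyclic cover of $\bbP^1$ of prime degree with at least $40$ branch points.
\end{itemize}
If the Jacobian of $C$ is isogenous to an abelian variety defined over $k$, then $C$ is defined over $k$.
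\end{introtheorem}

In particular, the generic member of a positive-dimensional family of supersingular curves in this range has no automorphism that exhibits it as a cover of type (i) or (ii). Some hypothesis on $g$ and on $p$ is necessary; see Remark~\ref{rem:sharp}. We have not optimised the constant $1000$, and $p_0(g)$ is not effective. We do not answer Oort's question for arbitrary curves.

The proof has two parts. First, we show that families with constant isogeny class in infinitely many characteristics produce a complex family whose dimension is more than half that of its period domain (Theorem~\ref{thm:large}). The idea of studying supersingular loci for large $p$ by functional transcendence in characteristic zero is taken from the literature on unlikely intersections, notably~\cite{UY}. The input from characteristic $p$ is a short count of lattice lengths that works for every isogeny class.

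Second, we show that cyclic covers have no such large families. Here we wedge flat forms from opposite eigenspaces and apply the Castelnuovo--de Franchis argument, a method due to Lu--Zuo~\cite{LZ} and Chen--Lu--Zuo~\cite{CLZ}. A large family need not be totally geodesic, so the slope inequalities of those papers do not apply to it. We use instead that its Kodaira--Spencer forms are Hankel forms. This reduces us to special subvarieties of dimension $2$ or $3$, which are excluded by known cases of the Coleman--Oort conjecture.

Section~2 contains the first part, which applies to any family of abelian varieties. Section~3 contains the second part and the proofs of Theorems~A and~B.

\section{Families with constant isogeny class}

\subsection{Set-up and large families}\

Let $B$ be a smooth connected complex variety carrying a principally polarised abelian scheme. Let $G$ be the generic Mumford--Tate group of its first cohomology. Write $\Lie G^{\rm der}=\bigoplus_i\grh_i$ as a sum of $\Q$-simple ideals. Let $D=\prod_i D_i$ be the corresponding decomposition of the Hermitian symmetric domain, and put $\delta_i=\dim D_i$.

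Let $I$ be the set of indices $i$ for which the period map to $D_i$ is not constant. By Andr\'e's normality theorem~\cite{And} and the theorem of the fixed part, the algebraic monodromy group of $B$ has Lie algebra $\bigoplus_{i\in I}\grh_i$. For $J\subseteq I$, let $d_J$ be the generic rank of the period map to $D_J=\prod_{i\in J}D_i$.

\begin{definition}
We call $B$ \emph{large} if $I\neq\emptyset$ and
\begin{equation}\label{eq:large}
d_J\ \ge\ 1+\sum_{i\in J}\lceil \delta_i/2\rceil\qquad\text{for every non-empty }J\subseteq I .
\end{equation}
\end{definition}

Since $d_i\le\delta_i$, a large family has $\delta_i\ge2$ for all $i\in I$, and $\dim B\ge2$.

\begin{theorem}\label{thm:large}
Let $Y$ be an affine scheme of finite type over $\Z$, and let $X\to Y$ be a principally polarised abelian scheme whose moduli map is quasi-finite. Suppose that for infinitely many primes $p$ there are algebraically closed fields $k\subseteq K$ of characteristic $p$ and a point $y\in Y(K)\setminus Y(k)$ such that $X_y$ is isogenous to an abelian variety defined over $k$. Then there is a large $B$ with a quasi-finite morphism to $Y_\C$.
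\end{theorem}

The proof occupies the rest of this section. We start with some reductions.

Fix one of the primes $p$. After enlarging $k$, the field $k(y)$ has transcendence degree one over $k$. One of the coordinates $t$ of $y$ is then a separating variable. Let $K_p$ be the separable closure of $k(t)$, with derivation $\partial=d/dt$. Homomorphisms of abelian varieties are defined over the separable closure. So we obtain $y_p\in Y(K_p)$ with $\partial y_p\ne0$, together with an isogeny over $K_p$ from $X_{y_p}$ to an abelian variety $X_0$ defined over $k$.

Let $Z$ be a closed subset of $Y$ which is minimal among those containing infinitely many $y_p$, and discard the other primes. Then $Z$ is irreducible, and every proper closed subset of $Z$ contains only finitely many $y_p$. These properties persist if we replace $Z$ by a connected finite \'etale cover of a dense open subset, lift the $y_p$, and discard finitely many primes. We may thus assume that $Z$ is affine and smooth over a localised ring of integers of a number field $F\subset\C$, with $Z_F$ geometrically connected.

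We use the notation $G,\grh_i,D_i,\delta_i$ for $Z_\C$. Let $H_\Z$ be the integral first cohomology of a fibre. Choose finitely many tensors $s_\alpha$ on $H_\Q$ whose stabiliser is $G$, including $G$-invariant projectors $\End(H_\Q)\to\grh_i$. After a further replacement of $Z$ as above, the following hold.
\begin{itemize}
\item[(a)] The $s_\alpha$ define horizontal tensors on $\mathcal H=H^1_{\rm dR}(X/Z)$.
\item[(b)] At the primes not invertible on $Z$, the group $G$ extends to the reductive group fixing $(H_\Z,s_\alpha)$, and the trace form on $\grh_i\cap\End(H_\Z)$ is perfect.
\item[(c)] \'Etale locally, $(\mathcal H,s_\alpha)$ is isomorphic to $(H_\Z,s_\alpha)\otimes\calO_Z$, and the Hodge filtration is given by a cocharacter of $G$.
\item[(d)] In each residue characteristic, the $s_\alpha$ are Frobenius-invariant sections of the crystal attached to $\mathcal H$.
\end{itemize}
Statements (a)--(c) follow from Deligne's theorem that Hodge cycles on abelian varieties are absolute~\cite{Del82}, by spreading out. Statement (d) is the theorem of Blasius and Wintenberger at one point of each component of the fibre, propagated by horizontality; see \cite[\S1.5]{Kis}.

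Let $\mathcal L_i\subseteq\End(\mathcal H)$ be the bundle of Lie algebras defined by $\grh_i$. The stabiliser $\Fil^0\mathcal L_i$ of the Hodge filtration has corank $\delta_i$.

\subsection{A horizontal parabolic subalgebra}\

\begin{proposition}\label{prop:parabolic}
For all $p$ and $i$ there is a parabolic subalgebra $\grq\subseteq y_p^*\mathcal L_i$ which is stable under $\nabla_\partial$ and satisfies
\[
\dim_{K_p}\,(\grq+\Fil^0)/\Fil^0\ \le\ \delta_i/2 .
\]
\end{proposition}

\begin{proof}
Let $\calO$ be the $p$-adic completion of the strict henselisation of $W(k)[t]_{(p)}$. It has residue field $K_p$, a derivation $\partial=d/dt$, and a Frobenius lift $\sigma$ with $\sigma(t)=t^p$. The kernel of $\partial$ on $\calO$ is $W(k)$. Indeed, the decomposition $\calO=\bigoplus_{j=0}^{p-1}t^j\sigma(\calO)$ shows that an element of the kernel is the image under $\sigma$ of another one. Its reduction therefore lies in $\bigcap_rK_p^{p^r}=k$, and we conclude by successive approximation.

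Lift $y_p$ to an $\calO$-point of $Z$. Let $M$ be the pull-back of $\mathcal H$, with its connection and its Frobenius $\Phi$, and let $L$ be the pull-back of $\mathcal L_i$. Put $N_0=H^1_{\rm cris}(X_0/W(k))[1/p]$. The isogeny identifies $M[1/p]$ with $N_0\otimes_{W(k)}\calO$, compatibly with $\nabla$ and $\Phi$. The $s_\alpha$ are horizontal, so they are tensors on $N_0$.

By Steinberg's theorem~\cite{Ste}, every $G$-torsor over $W(k)[1/p]$ is trivial. Hence there is a lattice $\Lambda\subset N_0$ with $(\Lambda,s_\alpha)\simeq(H_\Z,s_\alpha)\otimes W(k)$. By (d), the lattices $\Phi^j\Lambda$, for $j\in\Z$, have the same property. Put
\[
P_j=L[1/p]\cap\End(\Phi^j\Lambda\otimes\calO),\qquad \grq_j=\text{image of }P_j\cap L\text{ in }L/pL .
\]
Both $P_j$ and $L$ are stable under $\nabla_\partial$, hence so is $\grq_j$. By (c), the lattices $M$ and $\Phi^j\Lambda\otimes\calO$ differ by an element of $G(\calO[1/p])$. The Cartan decomposition then shows that $\grq_j$ is parabolic. We will find $j$ such that $\grq_j$ satisfies the inequality.

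Extend scalars $\sigma$-equivariantly to $\widetilde\calO=W(\overline{K}_p)$, so that $\Phi$ becomes bijective after inverting $p$. This does not change the lengths below. The lattice $\Phi^{-1}(pM)$ is the preimage in $M$ of the Hodge filtration of $M/pM$. A cocharacter as in (c) gives a grading $L=L_{-1}\oplus L_0\oplus L_1$ with $\Fil^0=L_0\oplus L_1$, and
\[
L':=\Phi^{-1}L=pL_{-1}\oplus L_0\oplus p^{-1}L_1 .
\]
Thus $L/(L\cap L')$ is the quotient of $L/pL$ by $\Fil^0$. The trace form induces a perfect pairing
\[
L/(L\cap L')\ \times\ L'/(L\cap L')\longrightarrow p^{-1}\widetilde\calO/\widetilde\calO
\]
between vector spaces of dimension $\delta_i$. Let $u_j$ and $u_j'$ be the dimensions of the images of $P_j\cap L$ and $P_j\cap L'$ in these two spaces. Then $u_j=\dim(\grq_j+\Fil^0)/\Fil^0$. The trace form is integral on $P_j$, so the two images are orthogonal, and
\[
u_j+u_j'\le\delta_i .
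\]

Now put $e_j=\length P_j/(P_j\cap L)$. Applying $\Phi$ gives $\length P_j/(P_j\cap L')=e_{j+1}$. Computing the length of $P_j/(P_j\cap L\cap L')$ in two ways, we find
\[
e_j+u_j=e_{j+1}+u_j' .
\]
A sequence of non-negative integers indexed by $\Z$ cannot be strictly increasing. So $e_{j+1}\le e_j$ for some $j$. For this $j$ we have $u_j\le u_j'$, and hence $u_j\le\delta_i/2$.
\end{proof}

\subsection{Passage to characteristic zero}\

We use the Ax--Schanuel theorem of Mok, Pila and Tsimerman~\cite[Theorem~1.1]{MPT} in the following form. Let $S=\Gamma\backslash D'$ be a connected Shimura variety, and let $\check D'$ be the compact dual of $D'$. Let $A\subseteq\check D'\times S$ be an irreducible subvariety, and let $A'$ be a component of its intersection with the graph of $D'\to S$. If the image of $A'$ lies in no proper weakly special subvariety of $S$, then $\dim A\ge\dim A'+\dim S$.

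\begin{proof}[Proof of Theorem~\ref{thm:large}]
Take the ultraproduct of the differential fields $K_p$ along a non-principal ultrafilter. It is a differential field of characteristic zero. The $y_p$ define a point $y$ with $\partial y\neq0$, which lies over the generic point of $Z$. Proposition~\ref{prop:parabolic} yields horizontal parabolic subalgebras $\grq_i\subseteq y^*\mathcal L_i$ satisfying the same inequalities.

These data are defined over a finitely generated differential field. By Seidenberg's theorem~\cite{Sei}, this field embeds over $F$ into the field of meromorphic functions on a disc $\Delta$. After shrinking $\Delta$ we obtain a non-constant holomorphic map $\gamma\colon\Delta\to Z(\C)$. Its image lies in no proper subvariety of $Z_\C$ defined over $\overline\Q$. The locus where the Mumford--Tate group is smaller than $G$ is a countable union of such subvarieties. So $\gamma(\Delta)$ contains Hodge generic points.

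Let $B$ be the smooth locus of the Zariski closure of $\gamma(\Delta)$ in $Z_\C$. Its generic Mumford--Tate group is $G$. It has $I\ne\emptyset$, because the moduli map is quasi-finite.

In a flat trivialisation along $\gamma$, each $\grq_i$ is a constant parabolic subalgebra of $\grh_{i,\C}$. The corresponding parabolic subgroup has finitely many orbits on $\check D_i$. The inequality says that the period map of $\gamma$ lands in the union $\Omega_i$ of the orbits of dimension at most $\delta_i/2$. This union is closed.

Let $\emptyset\ne J\subseteq I$. After passing to a finite cover, $B$ maps algebraically to a Shimura variety $S=\Gamma\backslash D_J$. Let $B_J$ be the Zariski closure of the image, so that $\dim B_J=d_J$. Its monodromy is Zariski dense in the adjoint group of $D_J$, so $B_J$ lies in no proper weakly special subvariety. The image of $\gamma$ is Zariski dense in $B_J$. Apply the Ax--Schanuel theorem to a component of $\bigl(\prod_{i\in J}\Omega_i\bigr)\times B_J$ containing the lift of $\gamma$. It gives
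\[
\sum_{i\in J}\lfloor\delta_i/2\rfloor+d_J\ \ge\ 1+\sum_{i\in J}\delta_i ,
\]
which is \eqref{eq:large}.
\end{proof}

\section{Cyclic covers of the line}

\subsection{Kodaira--Spencer forms}\

Fix the degree $n$, the number $N$ of branch points, and the exponents of a cyclic cover
\[
C\colon\ y^n=\prod_j(x-x_j)^{m_j}.
\]
Placing three branch points at $0,1,\infty$ gives a family of such curves over $Y=\calM_{0,N}\otimes\Z[1/n,\zeta_n]$. For $g\ge2$ its map to $\calA_g$ is quasi-finite. Throughout this section, $B$ is a smooth connected variety with a quasi-finite morphism to $Y_\C$. We work at a very general point of $B$, and write $T$ for the tangent space there.

Let $\chi$ be a non-trivial character of the covering group, and let $H_\chi\subseteq H^1(C,\C)$ be its eigenspace. Put
\[
V=H_\chi^{1,0},\qquad V'=H_{\bar\chi}^{1,0}=(H_\chi/V)^*,\qquad a=\dim V,\qquad b=\dim V' ,
\]
and assume $a,b\ge1$. Then $\chi$ is ramified at $a+b+2$ points. We have $V\simeq H^0(\bbP^1,\calO(a-1))$ and $V'\simeq H^0(\bbP^1,\calO(b-1))$. The product of an element of $V$ and an element of $V'$ is a quadratic differential on $\bbP^1$ with at most simple poles at those points. These differentials form the cotangent space $H^0(\calO(a+b-2))$ of $\calM_{0,a+b+2}$.

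So $\xi\in T$ defines a linear functional on $H^0(\calO(a+b-2))$, and its Kodaira--Spencer form on $V\times V'$ is the Hankel form $(\alpha,\beta)\mapsto\xi(\alpha\beta)$. This form vanishes only if $\xi$ maps to zero in the tangent space of $\calM_{0,a+b+2}$. We call a form \emph{degenerate} if it has a non-zero kernel in both $V$ and $V'$. The next lemma is a version of Sylvester's theory of binary forms.

\begin{lemma}\label{lem:hankel}\
\begin{enumerate}
\item A degenerate Hankel form of rank $\rho$ has kernels $V(-Z)$ and $V'(-Z)$, for an effective divisor $Z$ of degree $\rho$ on $\bbP^1$.
\item If all forms in a linear space of Hankel forms kill fixed non-zero $\alpha\in V$ and $\beta\in V'$, then they all kill the kernels of a general member.
\item If all non-zero forms in a pencil of Hankel forms are degenerate of the same rank $\rho$, and $3\rho<a+b$, then they have the same kernels.
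\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\xi$ kills $\alpha$ and $\beta$, and let $Z_0$ be their divisor of common zeros. The kernel of $V'\oplus V\to H^0(\calO(a+b-2))$, $(\beta',\alpha')\mapsto\alpha\beta'+\alpha'\beta$, has dimension $\deg Z_0+1$. So the image is $H^0(\calO(a+b-2)(-Z_0))$, and $\xi$ factors through a functional on $\calO_{Z_0}$.

Let $Z\le Z_0$ be minimal such that $\xi$ factors through $\calO_Z$, and call it the support of $\xi$. Then $\xi$ induces a perfect pairing on $\calO_Z$. Both $V$ and $V'$ surject onto $\calO_Z$, since $\deg Z<\min(a,b)$. This proves (1).

In (2), all the functionals factor through the same $\calO_{Z_0}$. A general one has the largest support.

In (3), let $\xi_1,\xi_2$ span the pencil and let $\xi_3$ be a member. The least common multiple of the three supports has degree at most $3\rho\le a+b-1$. It therefore imposes independent conditions on $H^0(\calO(a+b-2))$, so linear relations can be checked point by point. For general $\xi_3$, the support is thus the least common multiple of those of $\xi_1$ and $\xi_2$. As all three have degree $\rho$, they coincide.
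\end{proof}

The following lemma exploits the fact that $\bar x\beta$ is never holomorphic. We give $V$ and $V'$ the Hodge metric, which is the $L^2$-metric.

\begin{lemma}\label{lem:unitary}
Let $E=V(-Z)$ and $E'=V'(-Z')$ both have dimension $r$. If a Hankel form restricts to a unitary pairing $E\times E'\to\C$, then $r\le4$.
\end{lemma}

\begin{proof}
Write the pairing as $\xi(\alpha,\beta)=\langle\beta,\iota\alpha\rangle$, with $\iota\colon E\to E'$ anti-unitary. Each of $E,E'$ consists of the multiples of a fixed form by the polynomials in $x$ of degree less than $r$. Let $E_0,E_0'$ be the hyperplanes where the degree is less than $r-1$. Then $\xi(x\alpha,\beta)=\xi(\alpha,x\beta)$ on $E_0\times E_0'$.

Suppose $r\ge5$. We can find $\alpha\ne0$ satisfying the four linear conditions
\[
\alpha\in E_0,\qquad \beta:=\iota\alpha\in E_0',\qquad \iota(x\alpha)\in E_0',\qquad \iota^{-1}(x\beta)\in E_0 .
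\]
Then
\[
\|x\alpha\|^2=\xi(x\alpha,\iota(x\alpha))=\xi(\alpha,x\,\iota(x\alpha))=\langle\iota(x\alpha),\bar x\beta\rangle<\|x\alpha\|\,\|x\beta\| .
\]
The Cauchy--Schwarz inequality is strict because $\bar x\beta$ is not holomorphic. So $\|x\alpha\|<\|x\beta\|$. By symmetry $\|x\beta\|<\|x\alpha\|$, a contradiction.
\end{proof}

\subsection{Flat forms}\

Let $\gamma\colon\Delta\to B$ be a holomorphic germ through our point. A cohomology class is called \emph{flat along $\gamma$} if its parallel transport remains of type $(1,0)$. The next lemma is the Castelnuovo--de Franchis argument over a disc; compare \cite{LZ,CLZ,GST}.

\begin{lemma}\label{lem:cdf}
Suppose that $\alpha\in V$ and $\beta\in V'$ are linearly independent and flat along $\gamma$. Then there is a map $\pi\colon C\to C_0$ of curves with the following properties.
\begin{enumerate}
\item Every element of $V$ or $V'$ that is flat along $\gamma$ lies in $\pi^*H^0(C_0,\Omega^1)$.
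\item If $\grh_i$ acts non-trivially on an element of $\pi^*H^1(C_0,\C)$, then the period map of $\gamma$ to $D_i$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S\to\Delta$ be the family of curves, and let $t$ be the coordinate on $\Delta$. Integrating $\alpha$ along the fibres, starting from a section, gives a multivalued holomorphic function with constant periods. Its differential is a closed holomorphic form $\tilde\alpha$ on $S$, which we project to the $\chi$-eigenspace. Define $\tilde\beta$ in the same way.

Write $\tilde\alpha\wedge\tilde\beta=\omega_t\wedge dt$. Each $\omega_t$ is a holomorphic form on a fibre and is invariant under the covering group, so it vanishes. By the same argument, the lift of every flat element of $V$ or $V'$ has zero wedge with $\tilde\beta$.

Let $\mathcal K$ be the field of meromorphic functions $u$ on $S$ with $du\wedge\tilde\beta=0$. It contains the non-constant function $h=\tilde\alpha/\tilde\beta$. Near a general point of a fibre we have $\tilde\beta=dz$ for local coordinates $(z,t)$, and $u$ depends only on $z$. So restriction to any fibre embeds $\mathcal K$ into the function field of that fibre. Therefore $\mathcal K=\C(C_0)$ for a curve $C_0$, and we get a meromorphic map $S\dashrightarrow C_0$ that is non-constant on the fibres.

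A closed form with zero wedge with $\tilde\beta$ equals $u\,dh$ with $u\in\mathcal K$, so it comes from $C_0$. It is holomorphic on $C_0$ if it is so on a fibre. This proves (1). It also shows that $C_0$ has genus at least $2$, so the map $S\to C_0$ is holomorphic.

The subspace $\pi^*H^1(C_0,\Q)$ is a Hodge substructure at a Hodge generic point, so it is stable under $G$. Its Hodge filtration is constant along $\gamma$. If the $\Q$-simple algebra $\grh_i$ acts non-trivially on it, then it acts faithfully. This gives (2).
\end{proof}

To produce flat forms we use the classification of Satake~\cite{Sat}; see also \cite[\S1.3]{Del79}. On each irreducible constituent of $H^1(C,\C)$, at most one non-compact simple factor of $\Lie G_{\mathbb R}^{\rm der}$ acts non-trivially. We call the non-compact simple factors of $\grh_{i,\mathbb R}$, for $i\in I$, the \emph{moving factors}. There is an orthogonal decomposition
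\[
H_\chi=U\oplus\bigoplus_R R\otimes M_R .
\]
Here the moving factors act trivially on $U$, whose Hodge filtration is constant. Each $R$ is an irreducible representation of one moving factor, and $M_R$ is its multiplicity space. The \emph{block} $R\otimes M_R$ carries a tensor product metric. It contributes $R^{1,0}\otimes M_R$ to $V$ and $(R^*)^{1,0}\otimes M_R^*$ to $V'$, and Kodaira--Spencer maps act on it through the first factor.

Up to replacing $R$ by $R^*$, the possibilities are as follows. The number $\delta$ is the dimension of the domain of the moving factor. For a suitable non-zero $v\in R^{1,0}$, the points of that domain where $v$ remains in $R^{1,0}$ form a submanifold of codimension $c(R)$.
\[
\begin{array}{l|l|l|l|l}
\text{factor}&R&\delta&c(R)&c(R^*)\\\hline
\mathfrak{su}(\delta,1)&\wedge^\kappa\C^{\delta+1},\ 1\le\kappa\le\delta&\delta&\delta+1-\kappa&\kappa\\
\mathfrak{su}(s,t),\ s\ge t\ge2&\text{standard}&st&t&s\\
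\mathfrak{sp}(2s),\ s\ge2&\text{standard}&s(s+1)/2&s&s\\
\mathfrak{so}^*(2s),\ s\ge4&\text{standard}&s(s-1)/2&s-1&s-1\\
\mathfrak{so}(2,\delta),\ \delta\ge5&\text{(half-)spin}&\delta&\lceil\delta/2\rceil&\lceil\delta/2\rceil
\end{array}
\]
In the first row we take $v$ decomposable, and in the last row we take a pure spinor. In the three middle rows any $v$ will do. In the second row, a vector of $R$ and a vector of $R^*$ can be kept of type $(1,0)$ together in codimension $s+t-1$.

We call a factor in the first row a \emph{ball}. For a ball, a tangent vector $\xi\in\C^\delta$ acts as
\begin{equation}\label{eq:wedge}
\xi\wedge-\ \colon\ R^{1,0}=\wedge^{\kappa-1}\C^\delta\longrightarrow\wedge^\kappa\C^\delta=R/R^{1,0}.
\end{equation}
If $\xi\neq0$, this map has rank $\binom{\delta-1}{\kappa-1}$. Its kernel determines the line $\C\xi$ when $\kappa\ge2$, and the kernel of its transpose does so when $\kappa\le\delta-1$.

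We call $R$ \emph{cheap} if $c(R)\le\lceil\delta/2\rceil$. By the table, at least one of $R$ and $R^*$ is cheap, and both are unless the factor is a ball.

\emph{From now on we assume that $B$ is large.}

\begin{lemma}\label{lem:noflat}
Let $\emptyset\ne J\subseteq I$. Let $\alpha\in V$ and $\beta\in V'$ be linearly independent, each lying either in the constant part or in a block of some $\grh_i$ with $i\in J$. Suppose that each $i\in J$ occurs in this way. Then the locus in $D_J$ where both remain of type $(1,0)$ has codimension at least $d_J$ at the period point. In particular, this codimension exceeds $\sum_{i\in J}\lceil\delta_i/2\rceil$.
\end{lemma}

\begin{proof}
Otherwise the locus meets the local period image of $B$ in positive dimension. Near our point, $B$ submerses onto that image. So there is a germ $\gamma$ along which $\alpha$ and $\beta$ are flat, and whose period map to $D_J$ is not constant. This contradicts Lemma~\ref{lem:cdf}.
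\end{proof}

\begin{lemma}\label{lem:pencil}
Suppose that exactly one moving factor acts non-trivially on $H_\chi$, and that it is the only moving factor of its $\grh_i$.
\begin{enumerate}
\item This factor is not $\mathfrak{so}(2,\delta)$ with $\delta\ge6$.
\item If it is a ball with $\delta\ge4$, then all non-zero Kodaira--Spencer forms have rank $\min(a,b)$, and $\max(a,b)\ge4\min(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:large}, the image of $T$ in the quadratic space $\C^\delta$ has dimension at least $4$. So it contains an isotropic plane. A non-zero isotropic vector acts on each block by Clifford multiplication. The rank is a quarter of the dimension of the block, and the kernel determines the vector up to scalars. This contradicts Lemma~\ref{lem:hankel}(3).

(2) All non-zero forms have the same rank $\rho$. We have $3\rho<a+b$, because
\[
\binom{\delta+1}{\kappa}\Big/\binom{\delta-1}{\kappa-1}=\frac{\delta(\delta+1)}{\kappa(\delta+1-\kappa)}\ge\frac{4\delta}{\delta+1}>3 .
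\]
The two kernels determine a form up to scalars, and $d_i\ge2$. By Lemma~\ref{lem:hankel}(3), the forms are not degenerate. Say they have no kernel in $V'$. Then $U$ contributes nothing to $V'$, and $\kappa=\delta$ in every block. Hence $a\ge\delta b$.
\end{proof}

\subsection{Monodromy of a large family}\

Let $I_\chi$ be the set of $i\in I$ such that a moving factor of $\grh_i$ acts non-trivially on $H_\chi$.

\begin{proposition}\label{prop:cases}
Suppose that $\chi\ne\bar\chi$ and $I_\chi\ne\emptyset$. Then $D_i$ is irreducible for every $i\in I_\chi$, and one of the following holds.
\begin{itemize}
\item[(I)] $|I_\chi|\ge2$, $\min(a,b)\le3$ and $|a-b|\ge2$.
\item[(II)] $I_\chi=\{i\}$, the moving factor is $\mathfrak{su}(s,2)$ with $s\ge2$, $d_i=s+1$, and $\min(a,b)\le8$.
\item[(III)] $I_\chi=\{i\}$, the moving factor is a ball with $\delta_i\ge4$, and $\max(a,b)\ge4\min(a,b)$.
\item[(IV)] $I_\chi=\{i\}$, the moving factor is a ball, and $d_i=\delta_i\in\{2,3\}$.
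\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: irreducibility.} If $D_i$ is reducible, then $\grh_i$ has a moving factor with $\delta\le\delta_i/2$. By Galois conjugation, this factor acts non-trivially on $H_{\chi'}$ for some conjugate $\chi'$ of $\chi$. Fixing the point of its domain keeps a whole block and its dual constant. This contradicts Lemma~\ref{lem:noflat} for $\chi'$.

\emph{Step 2: the case $|I_\chi|\ge2$.} By Lemma~\ref{lem:noflat}, there are no blocks $R_1,R_2$ of different factors such that $R_1$ and $R_2^*$ are cheap. After interchanging $\chi$ and $\bar\chi$ if necessary, it follows that every $R$ is cheap and no $R^*$ is. Thus all factors are balls, and $\kappa>\lceil\delta/2\rceil$ in every block. By the same lemma, $U$ contributes nothing to $V'$. Each block contributes more to $V$ than to $V'$, so $a-b\ge2$.

Fix $i\in I_\chi$, and let $T'\subseteq T$ be the kernel of the differential of the period map to $D_i$. Its elements kill the blocks of $\grh_i$ in both $V$ and $V'$. By Lemma~\ref{lem:hankel}(2), they all kill the kernel of a general element of $T'$. By \eqref{eq:wedge}, the image of $T'$ in the tangent space of any other ball has dimension at most one. Hence
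\begin{equation}\label{eq:upper}
d_J\le\delta_i+|J|-1\qquad\text{whenever } i\in J\subseteq I_\chi .
\end{equation}
Comparing with \eqref{eq:large} for $|J|=2$ shows that all the $\delta_i$ are equal to one even number $\delta$.

Choose $j\in I_\chi$ whose blocks contribute least to $V'$, and put $J=I_\chi\setminus\{j\}$. The blocks of $J$ span a subspace $V_0'\subseteq V'$ of dimension $b_0\ge b/2$. By \eqref{eq:upper} and \eqref{eq:large},
\[
d_J\le\delta+|I_\chi|-2\le|I_\chi|\,\delta/2<d_{I_\chi}.
\]
So there is a germ $\gamma$ which is constant in $D_J$, and whose tangent vector $\xi$ is non-zero in $D_j$. Lemma~\ref{lem:cdf} applies to $\gamma$, and $V_0'$ is pulled back from a curve $C_0$.

We claim that $x\notin\C(C_0)$. Otherwise all of $V$ would be pulled back from $C_0$, since one non-zero element is. Then $\gamma$ would be constant in $D_j$, which is false.

The ratios of elements of $V_0'$ therefore lie in a proper subfield of $\C(x)$. So $V_0'$ defines a map on $\bbP^1$ of degree at least $2(b_0-1)$. The kernel of $\xi$ in $V'$ contains $V_0'$, and it is a complete linear system by Lemma~\ref{lem:hankel}(1). Its dimension is thus at least $2b_0-1$. On the other hand, in a block of $\grh_j$ this kernel occupies the fraction $(\delta-\kappa)/\delta<1/2$ of the contribution to $V'$. Hence
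\[
2b_0-1<b_0+(b-b_0)/2 .
\]
Since $b_0\ge b/2$, this gives $b\le3$. We are in case (I).

\emph{Step 3: the case $I_\chi=\{i\}$.} If the moving factor is a ball, then \eqref{eq:large} and Lemma~\ref{lem:pencil} give (III) or (IV). Suppose it is not. Then $R$ and $R^*$ are cheap for every block, so $U=0$ by Lemma~\ref{lem:noflat}.

Moreover, no $R$ occurs in both $H_\chi$ and $H_{\bar\chi}$. Otherwise a single vector $v\in R^{1,0}$ would give flat forms in both $V$ and $V'$, against the same lemma. In particular no $R$ is self-dual. With Lemma~\ref{lem:pencil}(1), this leaves only the factor $\mathfrak{su}(s,t)$ and a single block. Up to interchanging $\chi$ and $\bar\chi$,
\[
V=\C^s\otimes M,\qquad V'=\C^t\otimes M^* .
\]
Lemma~\ref{lem:noflat} gives $s+t-1\ge d_i\ge1+st/2$, that is, $(s-2)(t-2)\le0$. So $t=2$ and $d_i=s+1$.

It remains to show that $r=\dim M$ is at most $4$. The image of $T$ is an $(s+1)$-dimensional space of bilinear forms on $\C^s\times\C^2$. For each line $u\subset\C^2$, it contains a non-zero form $\xi_u$ killing $u$. Let $h_u\subset\C^s$ be the hyperplane killed by $\xi_u$. By Lemma~\ref{lem:hankel}(1), there is a divisor $Z_u$ with
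\[
u\otimes M^*=V'(-Z_u),\qquad h_u\otimes M=V(-Z_u).
\]
The $Z_u$ are pairwise distinct, so $\bigcap_uh_u=0$. Choose $u_1,\dots,u_s$ such that the hyperplanes $h_{u_1},\dots,h_{u_s}$ are independent, and let $l$ be the line $h_{u_2}\cap\dots\cap h_{u_s}$. Then $l\otimes M=V(-Z)$ for some divisor $Z$. The restriction of $\xi_{u_1}$ to $(l\otimes M)\times(u_2\otimes M^*)$ is a non-zero multiple of the canonical pairing, which is unitary. Lemma~\ref{lem:unitary} gives $r\le4$, and we are in case (II).
\end{proof}

\subsection{Proofs of the main theorems}\

We now assume that $g\ge1000$ and that the covers are of type (i) or (ii) in Theorem~\ref{thm:B}. Then every non-trivial character is ramified at all branch points with at most one exception, namely $\infty$ in type (i). Since $\dim B\ge2$, it follows that $I_\chi\ne\emptyset$ whenever $a,b\ge1$. If $\chi\ne\bar\chi$ is ramified at all branch points, then
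\begin{equation}\label{eq:torelli}
\dim B=d_{I_\chi}.
\end{equation}

We use the following case of the Coleman--Oort conjecture \cite[Theorem~1.1]{CO}: \emph{for $g\ge1000$, no special subvariety of $\calA_{g,\C}$ of positive dimension is generically contained in the locus of Jacobians of smooth curves.} For type (i), the earlier theorem of Chen, Lu and Zuo~\cite{CLZ} on superelliptic curves can be used instead.

\begin{lemma}\label{lem:special}
There is no $i\in I$ such that $D_i$ is a ball and $\dim B=\delta_i\le3$.
\end{lemma}

\begin{proof}
Suppose there is. For any other $j\in I$, inequality \eqref{eq:large} would give $\dim B\ge2+\lceil\delta_i/2\rceil>\delta_i$. So $I=\{i\}$.

Suppose that $\Lie G^{\rm der}$ has a second ideal $\grh_j$. As $G$ is a Mumford--Tate group, $\grh_j$ has a non-compact real factor. That factor acts non-trivially on some $H_\chi$, and by Satake's result it does so inside the constant part $U$. Then $U$ contributes to both $V$ and $V'$. Hence $I_\chi\ne\emptyset$, so $H_\chi$ also has a block, for which $R$ or $R^*$ is cheap. This contradicts Lemma~\ref{lem:noflat}.

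Thus $D=D_i$, and the image of $B$ is dense in a special subvariety of dimension $\delta_i$. This contradicts the theorem just quoted.
\end{proof}

\begin{theorem}\label{thm:nolarge}
For covers of type {\rm(i)} or {\rm(ii)} and genus $g\ge1000$, there is no large $B$.
\end{theorem}

\begin{proof}
Suppose that $B$ is large. Let $\chi\ne\bar\chi$ be ramified at all branch points. By \eqref{eq:torelli} and Lemma~\ref{lem:special}, it is not in case (IV). So Proposition~\ref{prop:cases} gives a contradiction as soon as such a $\chi$ satisfies
\begin{equation}\label{eq:good}
\min(a,b)\ge9\qquad\text{and}\qquad\max(a,b)<4\min(a,b).
\end{equation}

\emph{Covers of odd prime degree $n$ with $N\ge40$.} All non-trivial characters are ramified at all branch points. They are indexed by $e\in(\Z/n)^\times$, and $a+1=\sum_j\langle em_j/n\rangle$, where $\langle\cdot\rangle$ is the fractional part and the sum runs over all branch points. The average over $e$ of $|\langle em_j/n\rangle-1/2|$ is less than $1/4$. So for some $e$, both $a+1$ and $b+1$ lie strictly between $N/4$ and $3N/4$. This implies \eqref{eq:good}.

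\emph{Superelliptic curves with $n\ge3$.} Put $m=\deg f$. Let $\chi_e$ be the character of the forms $P(x)\,dx/y^e$, for $0<e<n$. It has
\[
a=\lceil me/n\rceil-1,\qquad b=m-\lfloor me/n\rfloor-1 ,
\]
and it is ramified at $\infty$ exactly when $n\nmid me$. We also have $2g\le(n-1)(m-1)$.

Suppose first that $m\ge25$ and $n\ne6$. One of $(n-1)/2$, $n/2-1$ and $n/2-2$ is an integer $e$ prime to $n$ with $e\ge n/4$. For this $e$ we have $a\le b<3m/4<4a$. If $m\ge40$, then $a\ge9$. If $m\le39$, then $n\ge54$, so $me/n>11$ and again $a\ge9$. Thus \eqref{eq:good} holds.

Suppose next that $n=6$, so that $m>400$. The character $\chi_2$ satisfies \eqref{eq:good}, so it is in case (IV). By Lemma~\ref{lem:special}, some non-zero $\xi\in T$ then acts trivially on $H_{\chi_2}$. This $\xi$ moves only the branch point $\infty$, so its form for $\chi_1$ has rank one. But $\chi_1$ is ramified everywhere and has $\min(a,b)\ge9$, so it must be in case (III). This contradicts the statement on ranks in Lemma~\ref{lem:pencil}(2).

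Suppose finally that $m\le24$. Then $n>2m$. Also $m\ge4$, because $\dim B\ge2$. Every pair $(a,b)$ with $a+b=m-1$ is now realised by a non-real character ramified at all branch points.

Take one with $a=1$. Its eigenspace has a single block, which belongs to a ball. If $j$ is the index of this ball, then $\dim B=d_j$. Now take a character $\chi$ with $|a-b|\le1$. It is not in case (I), (III) or (IV). So it is in case (II), with an index $i\ne j$ and $\delta_i=2s$. Then \eqref{eq:torelli} and \eqref{eq:large} give
\[
s+1=\dim B\ge d_{\{i,j\}}\ge s+2,
\]
a contradiction.

\emph{Hyperelliptic curves.} Here $H_\chi=H^1(C,\C)$ is self-dual, $V=V'$ and $a=b=g$. Every moving factor has a cheap block. By Lemma~\ref{lem:noflat}, we have $I=\{i\}$ and $U=0$.

If there were three or more moving factors, then cheap vectors for two of them could be kept of type $(1,0)$ in codimension at most $\lceil\delta_i/2\rceil$. If there were exactly two, they would be Galois conjugate, so each would account for half of $V$. We could then fix the point of the smaller domain. Both possibilities contradict Lemma~\ref{lem:noflat}. So there is only one moving factor.

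By the same lemma, $\dim M_R=1$ for every cheap $R$, and hence for every $R$ by duality. As $g\ge1000$, the factor is neither a ball with $\delta\le3$ nor $\mathfrak{so}(2,5)$. Lemma~\ref{lem:pencil} excludes the remaining entries of the first and last rows of the table. In the other three rows we have $s\ge500$, and the standard representation satisfies $2c(R)\le\delta/2$. Two independent vectors of $R^{1,0}$ then contradict Lemma~\ref{lem:noflat}.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:B}.}
For a given $g$ there are only finitely many choices of $n$, $N$ and the exponents. For each choice, apply Theorem~\ref{thm:large} to the relative Jacobian over $Y=\calM_{0,N}\otimes\Z[1/n,\zeta_n]$. By Theorem~\ref{thm:nolarge}, its conclusion is false. So for all but finitely many $p$, a point of $Y(K)$ whose Jacobian is isogenous to an abelian variety defined over $k$ lies in $Y(k)$. \qed

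\medskip
\noindent{\bf Proof of Theorem~\ref{thm:A}.}
A supersingular abelian variety is isogenous to a power of an elliptic curve defined over $\overline\F_p$. By the previous proof, for large $p$ every geometric point of the supersingular locus in $Y\otimes\overline\F_p$ is defined over $\overline\F_p$. This locus is closed, so it is finite. \qed

\begin{remark}\label{rem:sharp}
Neither hypothesis of Theorem~\ref{thm:A} can be dropped. There are one-dimensional families of supersingular hyperelliptic curves of genus $2$ and $3$ in all large characteristics; see \cite{LO,Oort}. In high genus, let $n\ge2$ divide $p+1$ and consider
\[
y^n=x^{p^2}+tx^p+x .
\]
This is a non-isotrivial family of genus $(n-1)(p^2-1)/2$. Its Jacobians are isogenous to products of Jacobians of curves $z^p-z=cy^n$. These curves are quotients of the Hermitian curve, so the whole family is supersingular; compare~\cite{GV}. Thus $p_0(g)$ is unbounded as a function of $g$.
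\end{remark}

\end{document}
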